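# Programmable Bell State Generation Beyond the Source-Overlap Limit in Lithium Niobate Waveguide Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum networks and photonic processors need entangled photon pairs at high rate and low error. Integrated circuits usually prepare a Bell state by superposing two pair sources. A spectral overlap $\gamma$ between the sources then caps the fidelity at $(1+\gamma)/2$, and probabilistic splitting discards half of the pairs. Here we determine theoretically how far both limits move when $N$ sources feed a passive, wavelength-independent circuit. For identical sources, we give the optimal yield of every pure two-qudit state in closed form. For arbitrary sources, a semidefinite program built from pairwise interference fringes fixes the least Bell state error within a factor of four, and exactly for up to nine sources with nonnegative overlaps. For sources that vary smoothly across a chip with step $\delta$, the optimal infidelity is of order $\delta^{2(N-1)}$, and we find the sharp constant. For uncorrelated mismatch it falls as $1/N$, and we find the exact optimum. In a thickness-gradient model with 99% neighbor overlap, four waveguides and two couplers raise the yield from 50% to 97.5% and lower the mismatch infidelity from $5\times10^{-3}$ to below $10^{-4}$.

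## Introduction

Entangled photons carry quantum information between the nodes of a network and supply resource states for optical computing. Photonic integrated circuits can generate and transform such states with passive phase stability. Their usefulness depends on the fraction of generated pairs that is delivered and on the fidelity of those pairs.

The standard integrated design assigns one source to each term of the entangled state, as in silicon experiments on qubits and qudits [1,2]. Maeder et al. [3] brought this design to lithium niobate-on-insulator (LNOI), using spontaneous parametric downconversion (SPDC) in two poled waveguides. They prepared all four Bell states with fidelities of 90–93% and measured a two-source visibility of 99%. Their Y-splitters separate half of the pairs. A silicon nitride circuit has since reached a fidelity of 98.75% [4], and the analysis in that work shows that the two-source design reaches unit fidelity only for identical spectra.

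The splitting loss can be removed by time-reversed Hong–Ou–Mandel (HOM) interference [5], and four identical emission processes give a Bell state without post-selection [6]. De Gliniasty et al. [7] showed that a post-selected target is reachable exactly when its Schmidt rank does not exceed the rank of the two-photon input. They left the optimal success probability open. Francalanci et al. [8] recently derived fidelity–probability trade-offs for the different task of heralding from single photons. These schemes are designed for identical sources, and they do not determine what a given set of unequal sources can achieve.

This work treats the number of sources as a design resource. We show that the Bell state error is governed by how close the source spectra are to being *linearly dependent*, which is a much weaker requirement than being equal. We prove limits that hold for every passive, wavelength-independent circuit and construct circuits that reach them. All results are analytical, and no experiment or simulation is reported.

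## Results

### Circuit Principle

Consider $N$ uncoupled type-0 SPDC waveguides driven by one laser in the single-pair regime. Source $j$ emits with a programmable amplitude $r_j$, where $\sum_j|r_j|^2=1$, and has a normalized joint spectral amplitude $f_j$. The overlap matrix is $G_{jk}=\langle f_j|f_k\rangle$.

A passive circuit, wavelength-independent over the detected band, connects the sources to the rails of two qudits $Q_A$ and $Q_B$. A photon from source $j$ reaches these rails with amplitude vectors $u_j$ and $v_j$. The component with one photon in each qudit is

$$
|\Psi\rangle=\sum_j X_j\otimes f_j,\qquad X_j=\sqrt2\,r_j\,u_jv_j^{T}, \tag{1}
$$

where a matrix $X$ stands for the state $\sum_{kl}X_{kl}|kl\rangle$.

The *yield* is $p=\|\Psi\|^2$. For equally efficient sources, it is proportional to the coincidence rate at fixed total pump power. The *fidelity* $F$ is that of the normalized path state after the spectrum is traced out. We also use the error ratio $E=(1-F)/F$.

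Most of our designs are *two-group circuits*. The sources are divided into groups 0 and 1, and group $k$ feeds rail $k$ of both qubits. With complex weights $w_j$ set by the pump, the state and its error relative to $|\Phi^+\rangle$ are

$$
|\Psi\rangle\propto|00\rangle g_0+|11\rangle g_1,\qquad
g_k=\sum_{j\in\text{group }k}w_jf_j,\qquad
E=\frac{\|g_0-g_1\|^2}{\|g_0+g_1\|^2}. \tag{2}
$$

The circuit of Ref. [3] has one source per group. With more sources, $g_0$ and $g_1$ can agree far better than any two of the $f_j$.

These circuits remain fully programmable. If $F\ge1/2$, balancing the pump so that $\|g_0\|=\|g_1\|$ does not lower $F$. Scaling the groups by $\lambda_1$ and $\lambda_2$ then prepares $\lambda_1|00\rangle+\lambda_2|11\rangle$. The orthogonal component is $\lambda_1\lambda_2(g_0-g_1)$, so the infidelity is $4\lambda_1^2\lambda_2^2(1-F)$. Local rotations therefore give every pure two-qubit state with a fidelity at least that of the Bell state.

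### Identical Pair Sources

We first determine the optimal yield in the absence of mismatch. All theorems are proved in the Supplementary Material.

**Theorem 1.** *Let a pure target have Schmidt coefficients $\lambda_1\ge\dots\ge\lambda_d>0$ with $\sum_i\lambda_i^2=1$, and set $\lambda_i=0$ for $i>d$. With $N\ge d$ identical sources, the largest yield at $F=1$, over all pump amplitudes and circuits, is*

$$
p_{\max}=\Big(1+\sum_{i=1}^{N}\lambda_i\lambda_{N+1-i}\Big)^{-1}. \tag{3}
$$

This settles the success probability left open in Ref. [7] for the case of programmable source amplitudes. The construction given there has yield at most $1/2$.

For two qubits, the optima for two, three and four sources are $1/(1+2\lambda_1\lambda_2)$, $1/(1+\lambda_2^2)$ and $1$. For a Bell state they are $1/2$, $2/3$ and $1$. The Y-splitters of Ref. [3] are thus optimal for Bell states from two sources, and the four emission processes of Ref. [6] are necessary for unit yield.

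### Calibration and the Fidelity Limit

The matrix $G$ is measurable. Suppose that sources $j$ and $k$ are pumped equally, with relative phase $\phi$, and combined on a balanced coupler. Equation (1) then gives the coincidence probability $[1+\mathrm{Re}(e^{i\phi}G_{jk})]/2$, where the coupler phase is absorbed in $\phi$. The visibility and offset of this time-reversed HOM fringe determine $G_{jk}$.

From these data, define

$$
\mu(G)=\max\{\alpha:\ \alpha G\preceq D\preceq G\ \text{ for some real diagonal }D\}. \tag{4}
$$

This semidefinite program is known from optimal diagonal preconditioning [9]: $1/\mu$ is the least condition number of $G$ under diagonal rescaling. Let $E_{\min}(G)$ be the least Bell state error ratio over all pump amplitudes and circuits.

**Theorem 2.**

1. *For every array, $\mu(G)\le E_{\min}(G)\le4\mu(G)$, and a two-group circuit achieves $E\le4\mu(G)$. In particular, unit fidelity is possible if and only if the $f_j$ are linearly dependent.*
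2. *If all $G_{jk}$ are real and nonnegative, then $E_{\min}\le(3\pi/8)\mu$. If also $N\le9$, then $E_{\min}=\mu$, so the optimal fidelity is exactly $1/(1+\mu)$.*
3. *Computing $E_{\min}$ exactly for general $G$ is NP-hard.*

By the last statement, no efficiently computable expression can be exact for all arrays unless P = NP. For two sources, a pump phase makes the overlap $\gamma$ nonnegative. Then $\mu=(1-\gamma)/(1+\gamma)$, which recovers the ceiling $F=(1+\gamma)/2$.

### Entangled State Generation with Smooth Mismatch

Film thickness, etch depth and poling duty cycle can drift across a poled region. We describe such drift by a curve $f(x)$ of normalized spectra and place the sources at $f_j=f(j\delta)$, with $j=0,\dots,n$ and $n=N-1$.

**Theorem 3.** *Let $f$ be $n$ times continuously differentiable, with $f(0),f'(0),\dots,f^{(n)}(0)$ linearly independent. Let $\Delta_n$ be the distance of $f^{(n)}(0)$ from the span of $f(0),\dots,f^{(n-1)}(0)$. As $\delta\to0$ at fixed $N\ge2$,*

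$$
E_{\min}=(1+o(1))\,\Delta_n^2\,(\delta/2)^{2n}. \tag{5}
$$

*This asymptotic value is attained by assigning the sources alternately to the two groups, with weights tending to $\binom nj$. For large even $N$, the limiting yield of this circuit can be made $(1+o(1))\,16/\sqrt{27\pi N}$.*

Each added waveguide therefore removes two more powers of $\delta$ from the error, while the yield falls only as $N^{-1/2}$. With three sources, the limiting weights $(1,2,1)$ also give the optimal yield $2/3$ of Theorem 1.

The gain persists at finite mismatch. Suppose that the phase mismatch $\xi$ is linear in frequency across each emission lobe, and that a thickness gradient shifts it by $\theta$ per waveguide. With $\mathrm{sinc}\,x=\sin x/x$, the model is

$$
f_j(\xi)=\pi^{-1/2}\,\mathrm{sinc}(\xi-j\theta),\qquad G_{jk}=\mathrm{sinc}[(j-k)\theta]. \tag{6}
$$

For every $N\ge2$ and $0<\theta<\pi/2$, explicit weights (see Methods) give

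$$
E\le\frac{(\theta/\cos\theta)^{2n}}{(2n+1)\binom{2n}{n}^2}\le2\Big(\frac{\theta}{4\cos\theta}\Big)^{2n}. \tag{7}
$$

We take $\theta^2=0.06$, for which the neighbor overlap equals the 99.0% visibility of Ref. [3]. Equation (7) then gives $E\le2\times250^{-(N-1)}$.

Table I lists small circuits for this model. Each needs only one Y-splitter or one balanced coupler per group. The arrangement 0110 nearly doubles the two-source yield and reduces the error about sixtyfold. The comparison with 0011 shows that the order of the waveguides is essential.

**Table I.** Bell state circuits in the model of Eq. (6) with $\theta^2=0.06$. Here $a=2\cos(\theta/\sqrt3)$ and $b=1+2\cos(\theta\sqrt{3/5})$.

| Group of each source | Weights | Yield $p$ | Infidelity $1-F$ |
|---|---|---|---|
| 01 (layout of Ref. [3]) | $1,1$ | 0.500 | $5.0\times10^{-3}$ |
| 0011 | $1,1,1,1$ | 0.995 | $2.0\times10^{-2}$ |
| 010 | $1,a,1$ | 0.662 | $<2.1\times10^{-5}$ |
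| 0110 | $1,a-1,a-1,1$ | 0.975 | $<8.4\times10^{-5}$ |
| 0101 | $1,b,b,1$ | 0.791 | $<8.0\times10^{-8}$ |

### Entangled State Generation with Uncorrelated Mismatch

In the opposite situation, every source deviates from a common spectrum in its own orthogonal direction. All pairwise overlaps are then equal. We solve this case for the maximally entangled state on any number $d\ge2$ of rails per photon.

**Theorem 4.** *Let $G_{jk}=\gamma=1-\varepsilon$ for $j\ne k$, with $0<\gamma<1$, and define*

$$
F_N=1-\frac{(d-1)\varepsilon}{\gamma N+d\varepsilon},\qquad p_N=\frac{2d\,(\gamma N+d\varepsilon)}{N^2}. \tag{8}
$$

*No circuit with $N$ sources exceeds fidelity $F_N$. For $N\ge2d$, an $N$-port Fourier interferometer attains $F_N$ with yield $p_N$. No circuit with any number of such sources reaches $F\ge F_N$ with a larger yield.*

*For an arbitrary array of $N\ge2d$ sources whose overlaps $\mathrm{Re}\,G_{jk}$, $j\ne k$, have mean $\gamma$, the same interferometer reaches $F\ge F_N$ for some ordering of its inputs.*

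Uncorrelated mismatch is therefore the worst case at a given mean overlap, and an improvement needs no smoothness assumption. Four sources with equal overlaps $\gamma=0.99$ halve the two-source infidelity at a yield of 99.5%.

If $2d$ divides $N$, the interferometer supplies $N/2d$ separate output channels, each with fidelity $F_N$. Their combined yield is $\gamma+d\varepsilon/N$. The error can thus be made arbitrarily small while a fraction greater than $\gamma$ of all pairs is delivered.

## Discussion

We have shown that the pairwise overlap of integrated sources does not limit Bell state fidelity once more than two sources are available. The limit is set by $\mu(G)$, which can be smaller than the two-source error by many orders of magnitude. The smallest circuits that exploit this use only components already present on the chip of Ref. [3].

Several of the underlying ideas have precedents. Interferometric averaging of independent errors is the principle of error filtration [10], and selecting subspaces of a high-dimensional state is a known protection against noise [11]. The 0110 arrangement is an optical counterpart of common-centroid layout in analog electronics [12]. Mismatch can also be avoided by using one crystal twice in a Sagnac loop [13], or reduced by narrow filtering at the expense of rate. To our knowledge, the optima in Theorems 1–4 are new, as is the cancellation of pair-source mismatch to arbitrary order in a parallel array.

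The fidelity statements use only the fact that each source contributes a product of path states. They therefore also apply to nondegenerate sources followed by ideal demultiplexers, which is the architecture of Refs. [1,2,4]. The yield statements concern photons that are not separated by wavelength or polarization. Circuits that reshape each spectrum individually lie outside the model.

Our figures describe the error caused by source mismatch alone. At 99% visibility, this accounts for about 0.5 of the 7–10 percentage points of infidelity measured in Ref. [3], and the designs do not address the remainder. Relative weight errors of size $\eta$ change $\|g_0\pm g_1\|$ by at most $\eta\sum_j|w_j|$, which adds up to about $\eta$ to $\sqrt E$ in Table I. An error near $10^{-4}$ thus calls for sub-percent control of the weights, and the last row needs much finer control. We expect the largest practical benefit for unfiltered photons and long waveguides, where mismatch is strongest.

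## Methods

### Source and Circuit Model

Source $j$ emits the state

$$
\frac{r_j}{\sqrt2}\iint f_j(\omega,\omega')\,c_j^\dagger(\omega)c_j^\dagger(\omega')\,d\omega\,d\omega'\,|\mathrm{vac}\rangle ,
$$

with $f_j$ symmetric. For a continuous-wave pump, $f_j$ depends on one detuning and squared norms are relative rates. Any common filter is included in $f_j$.

The circuit maps $c_j^\dagger$ to $\sum_k(u_{jk}a_k^\dagger+v_{jk}b_k^\dagger)$ plus terms in discarded modes. The two cross terms are equal by the symmetry of $f_j$, which gives Eq. (1).

The transfer matrix $K$, with columns $(u_j,v_j)$, is physically realizable exactly when its operator norm is at most one. Any list of matrices $X_j$ of rank at most one can hence be realized up to a common factor, by making the columns small enough. Norms of matrices below are Frobenius norms.

### Evaluation of the Gradient Designs

A group of one source uses a Y-splitter. A group of two uses a balanced coupler with columns $(1,\pm1)/\sqrt2$, and the pump compensates the sign. Then $|r_j|=|w_j|/\|w\|$, and with $Q=\|g_0\|^2+\|g_1\|^2$,

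$$
p=\frac{Q}{2\|w\|^2},\qquad 1-F=\frac{\|g_0-g_1\|^2}{2Q}. \tag{9}
$$

Let $\langle\cdot\rangle$ denote the uniform average over $x\in[-1,1]$. In the model of Eq. (6), $G_{jk}=\langle e^{i(k-j)\theta x}\rangle$. For a polynomial $P(z)=\sum_jt_jz^j$, it follows that

$$
\Big\|\sum_jt_jf_j\Big\|^2=\big\langle|P(e^{i\theta x})|^2\big\rangle .
$$

Let $x_1,\dots,x_n$ be the zeros of the Legendre polynomial of degree $n$. Its monic form has mean square $h_n=4^n/[(2n+1)\binom{2n}n^2]$. Choose $P_n(z)=\prod_k(z-e^{i\theta x_k})$, set $w_j=(-1)^jt_j$, and group the sources by parity. The inequalities $|e^{i\theta x}-e^{i\theta x_k}|\le\theta|x-x_k|$ and $|e^{i\theta x}+e^{i\theta x_k}|\ge2\cos\theta$ give

$$
\|g_0-g_1\|^2\le h_n\theta^{2n},\qquad\|g_0+g_1\|^2\ge(2\cos\theta)^{2n}.
$$

Together with $\binom{2n}n\ge4^n/(2\sqrt n)$, this proves Eq. (7).

For $\theta^2=0.06$, the overlaps at distances one, two and three are 0.99003, 0.96048 and 0.91240. The first two rows of Table I follow directly from Eq. (9). The last three follow from Eq. (9) and these values:

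| Circuit | Polynomial | Bound on $\lVert g_0-g_1\rVert^2$ | $Q$ | $\lVert w\rVert^2$ |
|---|---|---|---|---|
| 010 | $P_2$ | $4\theta^4/45$ | 7.841 | 5.921 |
| 0110 | $(z+1)P_2$ | $16\theta^4/45$ | 7.648 | 3.921 |
| 0101 | $P_3$ | $4\theta^6/175$ | 30.960 | 19.572 |

### Data availability

No data were generated. All calculated values follow from the formulas above.

## Supplementary Material

### Derivation of the Optimal Yield (Theorem 1)

**Upper bound.** We use the symmetric-matrix description of two-photon states [7]. Rotate each qudit to its Schmidt basis and delete the unused rails. The output is described by

$$
M=K\,\mathrm{diag}(r)\,K^T=\begin{pmatrix}A&C\\C&B\end{pmatrix},\qquad C=\sqrt{p/2}\;\mathrm{diag}(\lambda_1,\dots,\lambda_d).
$$

This matrix has rank at most $N$. Since $K$ is a contraction,

$$
1\ge\|M\|^2=p+\|A\|^2+\|B\|^2. \tag{S1}
$$

For $N\ge2d$, Eq. (3) equals one and the bound follows. Otherwise set $m=2d-N$ and choose an $m$-dimensional subspace of $\ker M$. Its vectors $(x,y)$ satisfy $Ax=-Cy$ and $By=-Cx$. Because $C$ is invertible, $x=0$ if and only if $y=0$. The subspace is therefore the graph $y=Lx$ of an invertible map between $m$-dimensional spaces $\mathcal X$ and $\mathcal Y$.

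Choose orthonormal bases of these spaces, and let $R_x$ and $R_y$ be the compressions of $C^2$ to them. Write $L=HU$, with $H$ positive definite and $U$ unitary, and put $R_x'=UR_xU^\dagger$. Restricting $A$ to $\mathcal X$ and $B$ to $\mathcal Y$ gives

$$
\|A\|^2+\|B\|^2\ge\|CL\|^2+\|CL^{-1}\|^2
=\|R_y^{1/2}H\|^2+\|H^{-1}R_x'^{1/2}\|^2
\ge2\,\mathrm{tr}\big(R_y^{1/2}R_x'^{1/2}\big).
$$

We apply two standard facts [14]. The trace of a product of Hermitian matrices is at least the sum of products of their oppositely ordered eigenvalues. The $i$th smallest eigenvalue of a compression is at least the $i$th smallest eigenvalue of the full matrix. Hence

$$
\|A\|^2+\|B\|^2\ge p\sum_{i=1}^m\lambda_{d+1-i}\lambda_{d-m+i}=p\sum_{i=1}^N\lambda_i\lambda_{N+1-i}.
$$

Inserting this into Eq. (S1) proves the bound.

**Construction.** It suffices to take $N\le2d$. Write $i'=N+1-i$, and let $a_i,b_i$ be the unit vectors of the rails. For each $i<i'$, define

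$$
\alpha=\sqrt{\lambda_i}\,a_i+\sqrt{\lambda_{i'}}\,b_{i'},\qquad
\beta=\sqrt{\lambda_i}\,b_i+\sqrt{\lambda_{i'}}\,a_{i'},
$$

omitting terms with zero coefficient. These vectors are orthogonal and have squared length $\ell=\lambda_i+\lambda_{i'}$. Give two sources the columns $(\alpha\pm\beta)/\sqrt{2\ell}$ and the unnormalized amplitudes $\pm\ell$. They contribute $\alpha\beta^T+\beta\alpha^T$ to $M$, with off-diagonal block $\lambda_ia_ib_i^T+\lambda_{i'}a_{i'}b_{i'}^T$.

If $i=i'$, give one source the column $(a_i+b_i)/\sqrt2$ and the amplitude $2\lambda_i$.

All columns are orthonormal, and the total off-diagonal block is $\mathrm{diag}(\lambda)$. Normalizing the pump gives $p=2/\sum_{i=1}^N(\lambda_i+\lambda_{i'})^2$, which is Eq. (3). ∎

### Derivation of the Fidelity Limit (Theorem 2)

By local rotations, the target can be taken to be $|\Phi^+\rangle$. Expand each source term in Pauli matrices as $X_j=(s_jI+\mathbf t_j\cdot\boldsymbol\sigma)/\sqrt2$, with $\mathbf t_j\in\mathbb C^3$. The rank condition $\det X_j=0$ and the error ratio become

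$$
s_j^2=\mathbf t_j\cdot\mathbf t_j,\qquad
E=\frac{W_-}{W_+},\qquad W_+=s^\dagger Gs,\qquad W_-=\sum_{a=1}^3t^{a\dagger}Gt^a. \tag{S2}
$$

The dot product is bilinear, and $t^a\in\mathbb C^N$ collects the $a$th components. In particular $|s_j|\le|\mathbf t_j|$. Every solution of the constraint is realizable (see Methods). Two-group circuits correspond to $\mathbf t_j=(0,0,t_j)$ with $s_j=w_j=\pm t_j$.

**Lower bound.** Suppose $\mu>0$, and let $D$ be optimal in Eq. (4). Then $D\succeq0$, and

$$
\mu W_+\le s^\dagger Ds\le\sum_at^{a\dagger}Dt^a\le W_- .
$$

**Singular $G$.** Take a nonzero $t\in\ker G$ and set $s_j=\pm t_j$ with independent uniform signs. Then $W_-=0$, while the mean of $W_+$ is $\|t\|^2>0$. Some choice of signs gives $E=0$, so $E_{\min}=\mu=0$.

From now on $G$ is positive definite, which implies $\mu>0$.

**Upper bound.** The program (4) is strictly feasible. Semidefinite duality therefore gives matrices $S,T\succeq0$ with

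$$
S_{jj}=T_{jj},\qquad\mathrm{tr}(GS)=1,\qquad\mathrm{tr}(GT)=\mu. \tag{S3}
$$

We convert them into a circuit by a variant of Gaussian rounding [15]. Draw independent circular complex Gaussian vectors $z$ and $t$ with covariances $S$ and $T$. Set

$$
s_j=t_j\,\mathrm{sign}\,\mathrm{Re}(t_j\bar z_j),
$$

with $s_j=0$ if $S_{jj}=0$.

For $S_{jj}>0$, rotational invariance of $t_j$ gives $\mathbb E[s_j\mid z]=\sqrt{S_{jj}/\pi}\;z_j/|z_j|$. We also have $\mathbb E[\bar z_k\mid z_j]=S_{jk}\bar z_j/S_{jj}$ and $\mathbb E|z_j|=\sqrt{\pi S_{jj}}/2$. Together these give $\mathbb E[sz^\dagger]=S/2$, and so

$$
0\preceq\mathbb E\big[(s-z/2)(s-z/2)^\dagger\big]=\mathbb E[ss^\dagger]-S/4 .
$$

Thus $\mathbb E\,W_+\ge1/4$ and $\mathbb E\,W_-=\mu$. Since $W_+>0$ almost surely, some outcome has $E\le4\mu$. This proves statement 1.

**Nonnegative overlaps.** Replace $T$ by its real part, which preserves Eq. (S3), and set $s_j=\sqrt{T_{jj}}$. Since $|S_{jk}|\le s_js_k$ and $G_{jk}\ge0$, we have $s^TGs\ge1$.

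Minimize $\mathrm{tr}(GT')$ over real $T'\succeq0$ with the same diagonal as $T$. The minimum is at most $\mu$ and is attained at an extreme point $T'=VV^T$, where $V$ has full column rank $k$. This rank satisfies $k(k+1)/2\le N$ [16]. Otherwise a nonzero symmetric $Y$ with $\mathrm{diag}(VYV^T)=0$ would exist, and $T'$ could be perturbed in both directions along $VYV^T$.

For $N\le9$, this gives $k\le3$. The rows of $V$ are then real vectors $\mathbf t_j\in\mathbb R^3$ of length $s_j$. They satisfy Eq. (S2) with $E\le\mu$.

For general $N$, take $t^1,t^2,t^3$ to be independent real Gaussian vectors of covariance $T/3$, and use $s_j'=|\mathbf t_j|$. Then $\mathbb E\,s_j'=\sqrt{8/(3\pi)}\,s_j$. Convexity gives $\mathbb E\,W_+\ge8/(3\pi)$, while $\mathbb E\,W_-=\mu$. This proves statement 2.

**Hardness.** Equation (S2) shows that $E_{\min}$ is unchanged by diagonal rescaling of $G$, so the diagonal need not be normalized. Let $\mathcal L$ be the Laplacian of a connected simple graph on $N\ge2$ vertices. Its maximum cut $m\le N^2/4$ is NP-hard to compute [17]. The nonzero eigenvalues of $\mathcal L$ lie in $[N^{-2},N]$ [18]. Set $G=\mathcal L+\eta I$ with $\eta=N^{-25}$.

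Choosing $\mathbf t_j=(0,0,1)$ and $s_j=\pm1$ according to a maximum cut gives $E\le\eta N/(4m)$.

Conversely, take any solution with $E\le\eta N/(4m)$, normalized so that $\sum_j|\mathbf t_j|^2=N$. Write $\mathbf t_j=\mathbf c+\mathbf e_j$ with $\sum_j\mathbf e_j=0$, so that $|\mathbf c|\le1$. We have $W_+\le N(N+1)$ and hence $W_-\le\eta N^3$. This forces $\sum_j|\mathbf e_j|^2\le N^{-20}$.

Let $q^2=\mathbf c\cdot\mathbf c$, so that $|q|\le1$. Then $|s_j^2-q^2|\le3N^{-10}$, and each $s_j$ lies within $\sqrt3N^{-5}$ of $q$ or $-q$. Consequently

$$
W_+\le\big(2\sqrt m+\sqrt3N^{-4}\big)^2+\eta N<4m+1,\qquad W_-\ge\eta N.
$$

It follows that $4m\le\eta N/E_{\min}\le4m+1$, which determines $m$. ∎

### Derivation for Smooth Mismatch (Theorem 3)

Define the scaled differences

$$
\phi_k=\delta^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kjf_j,\qquad k=0,\dots,n.
$$

They converge to $f^{(k)}(0)$ as $\delta\to0$. Any combination $y=\sum_jt_jf_j$ can be written as $\sum_kc_k\phi_k$, where

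$$
\delta^nt_j=(-1)^{n-j}\binom njc_n+O(\delta)\|c\|. \tag{S4}
$$

The Gram matrix of the $\phi_k$ has a positive definite limit. Uniformly in $t$, we therefore have $\|c\|=O(\|y\|)$ and $|c_n|\le(\Delta_n^{-1}+o(1))\|y\|$.

**Lower bound.** Apply these estimates to each of the three vectors $t^a$ in Eq. (S2) and add the squares. This gives

$$
|s_j|\le|\mathbf t_j|\le\delta^{-n}\Big[\binom nj\Delta_n^{-1}+o(1)\Big]\sqrt{W_-}.
$$

The triangle inequality gives $\sqrt{W_+}\le\sum_j|s_j|$. Since $\sum_j\binom nj=2^n$, every circuit has $E\ge(1-o(1))\Delta_n^2(\delta/2)^{2n}$.

**Construction.** Set $c_n=1$, and fix the other $c_k$ so that $\|\sum_kc_kf^{(k)}(0)\|=\Delta_n$. Take $w_j=(-1)^{n-j}\delta^nt_j$ and group the sources by parity. By Eq. (S4), $w_j\to\binom nj$. Thus $\|g_0+g_1\|\to2^n$, while $\|g_0-g_1\|=\delta^n(\Delta_n+o(1))$. This proves Eq. (5).

**Yield.** Let $N$ be even, and define $Z=\sum_j\binom nj^{2/3}$ and $\tau_j=4\binom nj^{2/3}/Z$. The symmetry $j\leftrightarrow n-j$ shows that the $\tau_j$ sum to 2 in each group.

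For large $N$, all $\tau_j\le1$, so the $\tau_j$ of a group are the side lengths of a closed polygon. There are hence phases $\varphi_j$ with $\sum\tau_je^{i\varphi_j}=0$ in each group. The two rows with entries $\sqrt{\tau_j/2}$ and $e^{i\varphi_j}\sqrt{\tau_j/2}$ are orthonormal, and they define a passive coupler for that group.

Pumping with $r_j\propto w_je^{-i\varphi_j}/\tau_j$ realizes the required weights, and $|r_j|^2\to\binom nj^{2/3}/Z$. Equation (1) then gives $p\to4^{n+1}/Z^3$. The Gaussian approximation to the binomial coefficients gives $Z^3\sim4^n\sqrt{27\pi n}/4$, which proves the stated yield. ∎

### Derivation for Uncorrelated Mismatch (Theorem 4)

**Fidelity bound.** Let $s_j=\mathrm{tr}X_j/\sqrt d$ be the target amplitude of source $j$, and let $Y_j=X_j-s_jI/\sqrt d$. A rank-one matrix satisfies $|\mathrm{tr}X_j|\le\|X_j\|$, so $\|Y_j\|^2\ge(d-1)|s_j|^2$. Define $\nu=(\sum_j|s_j|)^2/\|s\|^2$, which is at most the number of sources. Then

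$$
pF=\gamma\Big|\sum_js_j\Big|^2+\varepsilon\|s\|^2\le(\gamma\nu+\varepsilon)\|s\|^2,
$$

$$
p(1-F)=\gamma\Big\|\sum_jY_j\Big\|^2+\varepsilon\sum_j\|Y_j\|^2\ge(d-1)\varepsilon\|s\|^2 .
$$

Hence $F\le F_\nu$, with $F_\nu$ defined by Eq. (8). Since $F_\nu$ increases strictly with $\nu$, this proves the fidelity bound. It also shows that $F\ge F_N$ requires $\nu\ge N$, whatever the number of sources.

**Yield bound.** Put $\tau_j=\|u_j\|^2+\|v_j\|^2$. The contraction $K$ has $2d$ rows, so $\sum_j\tau_j\le2d$. Also $|s_j|\le|r_j|\tau_j/\sqrt{2d}$. Two applications of Hölder's inequality give

$$
\sum_j|s_j|^{2/3}\le(2d)^{1/3},\qquad
\Big(\sum_j|s_j|\Big)^4\le\Big(\sum_j|s_j|^{2/3}\Big)^3\|s\|^2\le2d\,\|s\|^2 .
$$

Thus $\|s\|^2\le2d/\nu^2$ and $pF\le2d(\gamma\nu+\varepsilon)/\nu^2$. The last expression decreases with $\nu$. If $F\ge F_N$, it is at most $p_NF_N$, and so $p\le p_N$.

**Construction.** Let $\zeta=e^{2\pi i/N}$. For $j=0,\dots,N-1$ and $k=0,\dots,d-1$, choose

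$$
r_j=\frac{\zeta^j}{\sqrt N},\qquad u_{jk}=\frac{\zeta^{jk}}{\sqrt N},\qquad v_{jk}=\frac{\zeta^{-j(k+1)}}{\sqrt N}.
$$

These are ports $k$ and $N-1-k$ of the Fourier interferometer, and they are distinct for $N\ge2d$. We obtain $(X_j)_{kl}=\sqrt2\,N^{-3/2}\zeta^{j(k-l)}$, and therefore

$$
\sum_jX_j=\sqrt{2/N}\,I,\qquad\sum_j\|X_j\|^2=\frac{2d^2}{N^2},\qquad s_j=\sqrt{2d}\,N^{-3/2}.
$$

These values give $F=F_N$ and $p=p_N$. Shifting the range of $k$ by multiples of $d$ leaves $X_j$ unchanged. This gives $N/2d$ disjoint channels when $2d$ divides $N$.

**Arbitrary arrays.** Connect the sources to the inputs in a uniformly random order. The averaged overlap matrix has all off-diagonal entries equal to $\gamma$. Because the $s_j$ are equal, $pF$ does not depend on the order and equals $p_NF_N$. The quantity $p(1-F)$ is linear in $G$, so its mean is $p_N(1-F_N)$. Some ordering does not exceed this mean, and that ordering has $F\ge F_N$. ∎
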